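\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Subhomogeneity of central sequence algebras]
{Subhomogeneity of central sequence algebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Enders and Shulman (\cite{ES}) settled a problem of Phillips and of Ando and
Kirchberg by proving the following theorem:

\medskip

\noindent The central sequence algebra of a separable C*-algebra $A$ is
$k$-subhomogeneous exactly when $A$ satisfies Fell's condition of order $k$.

\medskip

\noindent We give a short proof from textbook results. A single construction
produces central sequences from an arbitrary irreducible representation, so no
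reduction to type I or CCR algebras is needed. The Ando--Kirchberg
non-commutativity theorem, on whose proof the original argument depends,
becomes a corollary.
\end{abstract}

\maketitle

\section*{Introduction}

A bounded sequence in a C*-algebra $A$ is central if its commutators with every
fixed element of $A$ tend to zero in norm. Modulo the sequences which
asymptotically annihilate $A$, central sequences form Kirchberg's algebra $F(A)$
(\cite{Kirchberg}).

The separable C*-algebras with only trivial central sequences were identified by
Akemann and Pedersen (\cite{AP}). Phillips (\cite{Phillips}) asked when any two
central sequences commute asymptotically, that is, when $F(A)$ is abelian. He
showed that this fails for separable unital C*-algebras containing the compact
operators on an infinite-dimensional space. Ando and Kirchberg (\cite{AK}) showed
that it fails for all separable C*-algebras which are not type I, and Hadwin and
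Pendharkar (\cite{HP}) treated unital subhomogeneous algebras. The full answer is
the case $k=1$ of the next theorem. (For later work on the non-subhomogeneous
case see Farah and Hirshberg \cite{FH}.)

\medskip

\noindent {\bf Main Theorem} (Enders--Shulman \cite{ES}). For a separable
C*-algebra $A$ and an integer $k\ge 1$, the algebra $F(A)$ is $k$-subhomogeneous
if and only if $A$ satisfies Fell's condition of order $k$.

\medskip

In \cite{ES} the necessity of Fell's condition is proved in three cases. Non-type
I algebras are excluded by the work of Ando and Kirchberg, which rests on
theorems of Glimm, Mar\'echal and Elliott--Woods and on ultrapowers of type III
factors. Type I algebras which are not CCR are excluded using Voiculescu's
theorem and the behavior of $F(A)$ under quotients. The CCR case uses a
non-commutative Urysohn lemma and a lifting theorem for approximately central
nilpotents. Sufficiency is derived from liftability and stability of nilpotent
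contractions.

The proof given here uses none of these results and has no cases. To an
irreducible representation $\pi$ on $H$ and a unit vector of $H$ we attach a
C*-subalgebra $D$ of the sequence algebra $A_\omega$. It consists of the
sequences which concentrate at the corresponding pure state. We then prove a
cycle of three implications.

\begin{itemize}
\item Step 1: If $F(A)$ is $k$-subhomogeneous, then so is $D$.
\end{itemize}

\noindent This is the main point. For a finite rank operator $T$ on $H$ and
$x\in D$, the tensor $T\otimes x$ can be realized in $A_\omega$ in such a way
that $A$ acts on the first factor only. Letting $T$ run through a quasicentral
approximate unit makes it approximately central.

\begin{itemize}
\item Step 2: If $D$ is $k$-subhomogeneous, then $\pi$ satisfies Fell's condition
of order $k$.
\item Step 3: If $A$ satisfies Fell's condition of order $k$, then $F(A)$ is
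$k$-subhomogeneous.
\end{itemize}

\noindent Each of these takes a few lines. In all three steps subhomogeneity is
tested by one homogeneous polynomial in two variables, which for $k=1$ is the
commutator. Commuting cut-downs factor out of such a polynomial, so no relation
has to be lifted or perturbed.

\medskip

The ingredients are old, and our contribution is the way they are combined.
Testing subhomogeneity by polynomial identities goes back to Kaplansky (see
\cite[\S 3.6]{Dixmier}), and our polynomial is the classical identity of
algebraicity. The algebra $D$ encodes the excision of pure states of Akemann,
Anderson and Pedersen (\cite{AAP}). Using excision together with Kadison
transitivity is a familiar device in classification theory (\cite{KP},
\cite{MS}). Step 1 is close in spirit to the approximately central maps
$x\mapsto\sum_i a_ixa_i^*$ of Kishimoto, Ozawa and Sakai (\cite{KOS}), from whose
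theorem Ozawa deduced the unital case of the Ando--Kirchberg theorem
(\cite[Appendix]{AK}). Cutting down by quasicentral compact operators, and by
elements of small rank, already occurs in \cite{ES}. We do not reprove the finer
results of \cite{AK} on type III subquotients or of \cite{ES} on extensions by
compact operators, which the Main Theorem no longer requires.

\medskip

Section 1 lists the standard facts we use and introduces the polynomial.
Section 2 reformulates Fell's condition and defines $D$. Steps 1, 2 and 3 occupy
Sections 3, 4 and 5, and Section 6 draws the conclusions.

\section{Preliminaries}

The integer $k\ge1$ is fixed throughout. A C*-algebra is
{\it $k$-subhomogeneous} if all its irreducible representations have dimension at
most $k$. C*-algebras need not be unital, and $\tilde A$ denotes the unitization
of $A$ (or $A$ itself if $A$ is unital).

\subsection{Central sequence algebras}
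Let $\omega$ be any proper filter on $\mathbb N$ containing the cofinite sets,
for instance a free ultrafilter. Let $A_\omega$ be the quotient of
$\ell^\infty(A)$ by the sequences tending to zero along $\omega$. The class $x$
of a sequence $(x_n)$ has norm
\begin{equation}\label{norm}
\|x\|=\inf_{E\in\omega}\,\sup_{n\in E}\|x_n\|.
\end{equation}
We regard $A$ as the constant sequences in $A_\omega$, and multiply elements of
$A_\omega$ by elements of $\tilde A$ coordinatewise. With
$\Ann(A,A_\omega)=\{x\in A_\omega \mid xA=Ax=0\}$, the
{\it central sequence algebra} is
$$F(A)=(A'\cap A_\omega)/\Ann(A,A_\omega).$$

\subsection{Irreducible representations}
Besides elementary C*-algebra theory we use the following four facts. Here $\pi$
is an irreducible representation of $A$ on $H$.

\begin{itemize}
\item[(A)] (Kaplansky density, \cite[2.3.3]{Pedersen}) Every contraction in
$B(H)$ is the strong limit of a net $\pi(a_\lambda)$ with $a_\lambda\in A$,
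$\|a_\lambda\|\le1$.

\item[(B)] (Kadison transitivity, \cite[2.7.5]{Pedersen}) Given $T\in B(H)$ and a
finite-dimensional subspace of $H$, there is $a\in A$ with $\pi(a)=T$ on that
subspace. If $T$ is self-adjoint, $a$ can be chosen self-adjoint.

\item[(C)] (\cite[4.1.5]{Pedersen}) If $B$ is a hereditary C*-subalgebra of $A$
and $\pi(B)\ne0$, then $B$ acts irreducibly on the closed span of $\pi(B)H$.

\item[(D)] (Quasicentral approximate units, \cite[\S1]{Arveson},
\cite[3.12.14]{Pedersen}) There is a net of finite rank positive contractions
$e_\lambda\in B(H)$ such that $e_\lambda\to1$ strongly and
$\|[T,e_\lambda]\|\to0$ for every $T\in B(H)$.
\end{itemize}

\subsection{A polynomial identity}
Let
$$P(x,y)=\sum_{\sigma}\sgn(\sigma)\;
x^{\sigma(0)}\,y\,x^{\sigma(1)}\,y\cdots y\,x^{\sigma(k)},$$
where $\sigma$ runs over the permutations of $\{0,\dots,k\}$ and the factor $x^0$
is omitted. This polynomial is homogeneous of degree $d=k+k(k+1)/2$. For $k=1$ it
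is $yx-xy$.

\begin{lemma}\label{PI}
There is $\gamma>0$, depending only on $k$, such that for every C*-algebra $B$:

(i) if $B$ is $k$-subhomogeneous, then $P(x,y)=0$ for all $x,y\in B$;

(ii) otherwise $\|P(x,y)\|>\gamma$ for some contractions $x,y\in B$.
\end{lemma}

\begin{proof}
(i) Irreducible representations separate points, so we may assume that $x,y$ are
matrices of size at most $k$. Then $1,x,\dots,x^k$ are linearly dependent by the
Cayley--Hamilton theorem. Hence the alternating multilinear map
$(z_0,\dots,z_k)\mapsto\sum_\sigma\sgn(\sigma)\,z_{\sigma(0)}y\cdots yz_{\sigma(k)}$
vanishes at $(1,x,\dots,x^k)$.

(ii) Let $\delta_0,\dots,\delta_k$ be the standard basis of $\mathbb C^{k+1}$ and
let $t_i=i/k$. Define contractions by $X\delta_i=t_i\delta_i$ and
$Y\delta_i=\delta_{i-1}$, where $\delta_{-1}=0$. Then
$$P(X,Y)\delta_k=\det\big(t_i^{\,j}\big)_{i,j=0}^k\;\delta_0,$$
and this Vandermonde determinant is non-zero. Put $\gamma=\|P(X,Y)\|/2$. If $B$
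has an irreducible representation on a space $H$ of dimension greater than $k$,
identify $\mathbb C^{k+1}$ with a subspace of $H$ and approximate $X\oplus0$ and
$Y\oplus0$ as in (A). This yields $x$ and $y$, because multiplication is jointly
strongly continuous on bounded sets and the norm is strongly lower
semicontinuous.
\end{proof}

Applying the lemma to $F(A)$ gives
\begin{equation}\label{test}
F(A)\text{ is $k$-subhomogeneous}\iff
P(x,y)A=0\ \text{ for all }x,y\in A'\cap A_\omega.
\end{equation}

\section{Fell's condition of order $k$ and the algebra $D$}

\subsection{Fell's condition and hereditary subalgebras}
\hfill

\medskip

\noindent{\bf Definition} (\cite{ES}) A point $\pi$ of the spectrum $\hat A$
satisfies {\it Fell's condition of order $k$} if some $b\in A^+$ has
$\pi(b)\neq0$ and $\rank\rho(b)\le k$ for all $\rho$ in an open neighbourhood $U$
of $\pi$. The algebra $A$ satisfies the condition if all points of $\hat A$ do.

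\medskip

The next lemma is a variant of one in \cite[Section 3.3]{ES}.

\begin{lemma}\label{Fell}
A point $\pi\in\hat A$ satisfies Fell's condition of order $k$ if and only if
$\pi(B)\ne0$ for some $k$-subhomogeneous hereditary C*-subalgebra $B\subseteq A$.
\end{lemma}

\begin{proof}
{\bf ``Only if''}: Take $b$ and $U$ as in the definition. Since $U$ is open,
$U=\{\rho\mid\rho(I)\ne0\}$ for a closed ideal $I$. As $\pi|_I$ is
non-degenerate, there is $c\in I$ with $\pi(cb)\neq0$. Then $a=(cb)^*cb\in I$
satisfies $\pi(a)\ne0$ and $\rank\rho(a)\le k$ for every $\rho\in\hat A$. Let
$B=\overline{aAa}$, so that $\pi(B)\neq0$. Each $\rho(B)$ is supported on the
range of $\rho(a)$, so $P$ vanishes on it by Lemma \ref{PI}(i). Thus $P$ vanishes
on $B$, and $B$ is $k$-subhomogeneous by Lemma \ref{PI}(ii).

{\bf ``If''}: By (C), $\rank\rho(b)\le k$ for all $b\in B$ and $\rho\in\hat A$.
Take $U=\hat A$ and any $b\in B^+$ with $\pi(b)\ne0$.
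\end{proof}

\subsection{The algebra $D$}
Until the end of Section 4 we fix an irreducible representation $\pi$ of $A$ on
$H$ and a unit vector $\xi\in H$. We extend $\pi$ unitally to $\tilde A$, write
$a\eta$ for $\pi(a)\eta$, and put $\varphi(a)=\langle a\xi,\xi\rangle$. Let
$$L=\{l\in\tilde A\mid l\xi=0\},\qquad
D=\{x\in A_\omega\mid lx=xl^*=0\text{ for all }l\in L\}.$$
Then $D$ is a C*-subalgebra of $A_\omega$.

\begin{lemma}\label{excision}
$xay=\varphi(a)xy$ for all $x,y\in D$ and $a\in\tilde A$.
\end{lemma}

\begin{proof}
Subtracting a scalar from $a$, we may assume $\varphi(a)=0$, that is,
$a\xi\perp\xi$. Applying (B) to the projection onto $\xi^\perp$, we find
$c=c^*\in A$ with $c\xi=0$ and $ca\xi=a\xi$. Both $a-ca$ and $c$ lie in $L$, so
$xay=xcay=0$.
\end{proof}

\section{$F(A)$ is $k$-subhomogeneous $\Rightarrow$ $D$ is $k$-subhomogeneous}

Let $K_0(H)$ be the $*$-algebra of finite rank operators on $H$, and let $\odot$
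denote the algebraic tensor product. By (B) we have $A\xi=H$. Fix $c\in A$ with
$c\xi=\xi$.

\begin{lemma}\label{tensor}
There is a $*$-homomorphism $\Theta\colon K_0(H)\odot D\to A_\omega$ such that,
for all $T\in K_0(H)$, $x\in D$ and $s\in A$,

(i) $\|\Theta(T\otimes x)\|\le\|T\|\,\|x\|$;

(ii) $[s,\Theta(T\otimes x)]=\Theta([\pi(s),T]\otimes x)$;

(iii) $\|\Theta(T\otimes x)c\|\ge|\langle T\xi,\xi\rangle|\,\|x\|$.
\end{lemma}

\begin{proof}
Write $\theta_{\eta,\zeta}=\langle\,\cdot\,,\zeta\rangle\eta$ and set
$$\Theta(\theta_{a\xi,b\xi}\otimes x)=axb^*,\qquad a,b\in A,\ x\in D.$$
By the definition of $D$, the right-hand side depends only on $a\xi$, $b\xi$ and
$x$. It is linear in $a\xi$ and $x$, and conjugate linear in $b\xi$. Since
$K_0(H)\cong H\odot\overline H$, this defines a linear map $\Theta$, which
clearly preserves adjoints. It is multiplicative because
$$\theta_{a\xi,b\xi}\,\theta_{a_1\xi,b_1\xi}=\varphi(b^*a_1)\,\theta_{a\xi,b_1\xi}
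\quad\text{and}\quad
(axb^*)(a_1yb_1^*)=\varphi(b^*a_1)\,axyb_1^*,$$
the second equality being Lemma \ref{excision}.

(i) Choose a finite rank projection $p$ with $T=pTp$. Then $pB(H)p\odot D$ is a
matrix algebra over $D$, hence a C*-algebra, so $\Theta$ is contractive on it.

(ii) For $T=\theta_{a\xi,b\xi}$ we have
$[\pi(s),T]=\theta_{sa\xi,b\xi}-\theta_{a\xi,s^*b\xi}$, so both sides equal
$saxb^*-axb^*s$. The general case follows by linearity.

(iii) For $T=\theta_{a\xi,b\xi}$, two applications of Lemma \ref{excision} give
$$x^*\,\Theta(T\otimes x)c\,x^*=\varphi(a)\varphi(b^*c)\,x^*xx^*
=\langle T\xi,\xi\rangle\,x^*xx^*.$$
By linearity the outer terms agree for every $T$. Now take norms and use
$\|x^*xx^*\|=\|x\|^3$.
\end{proof}

\begin{theorem}\label{Step1}
If $A$ is separable and $F(A)$ is $k$-subhomogeneous, then $D$ is
$k$-subhomogeneous.
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{PI} gives contractions $x,y\in D$ with $\|P(x,y)\|>\gamma$.
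Take $(e_\lambda)$ as in (D) and put
$$X_\lambda=\Theta(e_\lambda\otimes x),\qquad
Y_\lambda=\Theta(e_\lambda\otimes y).$$
By Lemma \ref{tensor}(i) and (ii), these are contractions whose commutators with
each element of $A$ tend to zero. Since $P$ is homogeneous,
$P(X_\lambda,Y_\lambda)=\Theta(e_\lambda^d\otimes P(x,y))$. So by
Lemma \ref{tensor}(iii),
$$\|P(X_\lambda,Y_\lambda)c\|\ge\langle e_\lambda^d\xi,\xi\rangle\,\|P(x,y)\|
\longrightarrow\|P(x,y)\|>\gamma.$$

Let $a_1,a_2,\dots$ be dense in $A$ and let $n\in\mathbb N$. For large $\lambda$,
the pair $(u,v)=(X_\lambda,Y_\lambda)$ satisfies
\begin{equation}\label{approx}
\max_{i\le n}\|[a_i,u]\|<\frac1n,\qquad
\max_{i\le n}\|[a_i,v]\|<\frac1n,\qquad
\|P(u,v)c\|>\gamma.
\end{equation}
Represent such a pair by sequences of contractions. By (\ref{norm}), the first
two inequalities hold at all coordinates in some $E\in\omega$, and the third
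holds at some coordinate in $E$. Thus (\ref{approx}) is satisfied by a pair of
contractions $u_n,v_n$ in $A$ itself. The sequences $(u_n)$ and $(v_n)$ define
elements $X,Y\in A'\cap A_\omega$ with $\|P(X,Y)c\|\ge\gamma$, contradicting
(\ref{test}).
\end{proof}

\section{$D$ is $k$-subhomogeneous $\Rightarrow$ $\pi$ satisfies Fell's condition
of order $k$}

\begin{theorem}\label{Step2}
If $A$ is separable and $D$ is $k$-subhomogeneous, then $\pi$ satisfies Fell's
condition of order $k$.
\end{theorem}

\begin{proof}
Let $l_1,l_2,\dots$ be dense in the unit ball of $L$, and put
$$h=\sum_{j}2^{-j}l_j^*l_j\in\tilde A,\qquad g_n=(1-nh)_+,\qquad
B_n=\overline{g_nAg_n}.$$
Each $B_n$ is a hereditary C*-subalgebra of $A$. Since $h\xi=0$, we have
$g_n\xi=\xi$. Hence $\varphi(g_nag_n)=\varphi(a)$ for $a\in A$, and so
$\pi(B_n)\neq0$.

From $g_nhg_n\le g_n^2/n$ we get $z^*hz\le z^*z/n$ for $z\in B_n$, and therefore
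$$\|l_jz\|^2\le2^j\|z^*hz\|\le 2^j\|z\|^2/n.$$
The same estimate holds for $z^*$. So every bounded sequence $(z_n)$ with
$z_n\in B_n$ defines an element of $D$.

Suppose that $\pi$ fails Fell's condition of order $k$. By Lemma \ref{Fell} no
$B_n$ is $k$-subhomogeneous, so by Lemma \ref{PI}(ii) there are contractions
$x_n,y_n\in B_n$ with $\|P(x_n,y_n)\|>\gamma$. They define $x,y\in D$ with
$P(x,y)\neq0$, contradicting Lemma \ref{PI}(i).
\end{proof}

\section{$A$ satisfies Fell's condition of order $k$ $\Rightarrow$ $F(A)$ is
$k$-subhomogeneous}

Separability plays no role in this step.

\begin{theorem}\label{Step3}
If $A$ satisfies Fell's condition of order $k$, then $F(A)$ is
$k$-subhomogeneous.
\end{theorem}

\begin{proof}
Let $x,y\in A'\cap A_\omega$. Since $P(x,y)$ commutes with $A$, the set
$$J=\{a\in A\mid P(x,y)a=0\}$$
is a closed two-sided ideal. By (\ref{test}) we must show that $J=A$, that is,
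that no $\pi\in\hat A$ vanishes on $J$. Given $\pi$, take $B$ as in
Lemma \ref{Fell} and $a\in B^+$ with $\pi(a)\neq0$. The elements $axa$ and $aya$
are represented by sequences in $B$, on which $P$ vanishes. As $a$ commutes with
$x$ and $y$,
$$P(x,y)\,a^{2d}=P(axa,aya)=0.$$
Thus $a^{2d}\in J$, while $\pi(a^{2d})\ne0$.
\end{proof}

\section{When $F(A)$ is $k$-subhomogeneous}

\begin{proof}[Proof of the Main Theorem]
{\bf ``Only if''}: Given $\pi\in\hat A$, choose any unit vector $\xi$, form $D$,
and apply Theorems \ref{Step1} and \ref{Step2}.

{\bf ``If''}: This is Theorem \ref{Step3}.
\end{proof}

The non-commutativity theorems of Phillips and of Ando and Kirchberg mentioned in
the Introduction were not used above. Both are contained in the following
consequence.

\begin{corollary}
If $A$ is separable and $F(A)$ is $k$-subhomogeneous for some $k$, then $A$ is
CCR.
\end{corollary}

\begin{proof}
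Let $\rho\in\hat A$ and let $J$ be the closed ideal of all $a\in A$ such that
$\rho(a)$ is compact. By (C), $J$ contains every $k$-subhomogeneous hereditary
C*-subalgebra of $A$. By the Main Theorem and Lemma \ref{Fell}, no irreducible
representation of $A$ vanishes on $J$. Hence $J=A$.
\end{proof}

\end{document}
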